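# Exact magnetization tail and Curie temperature of diluted magnetic systems with nanoscale inhomogeneities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nanoclusters of magnetic impurities give rise to concave magnetization curves in numerical studies of small diluted samples. We solve this problem analytically in the thermodynamic limit, within the self-consistent local random phase approximation for classical spins. For nanospheres randomly occupying a superlattice, and a large number $n$ of sites within the exchange range, we obtain the whole magnetization curve. Any concentration of nanospheres produces a concave tail $\ln M\simeq-\gamma(1-T/T_1)^{-3/2}$, where $T_1$ and $\gamma$ are determined exactly. The tail ends at a Curie temperature given by $1-T_C/T_1\simeq[\gamma/(3\ln\ln n)]^{2/3}$. Both laws are also proved as upper bounds for the Heisenberg model itself. In addition, for every exchange range and every ergodic cluster ensemble, the spontaneous magnetization and the distribution of the local magnetizations are shown to be self-averaging, contrary to what finite-size calculations had suggested.

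---

The search for spintronic materials has made the ferromagnetism of diluted magnetic semiconductors and oxides a subject of lasting attention [1]. These compounds are seldom homogeneous. Impurity-rich regions a few nanometers wide have been detected in (Ge,Mn) and (Zn,Co)O, together with high Curie temperatures $T_C$ [2]. The spontaneous magnetization $M(T)$ is a sensitive probe of such disorder. In (In,Mn)As and (Ge,Mn) it has a concave, tail-like shape, unlike the dome of an ordinary ferromagnet [3].

For uncorrelated impurities, concave curves were attributed to polaron percolation and to broadly distributed couplings [4]. Clustered impurities were later treated by the self-consistent local random phase approximation (SC-LRPA) [5], which predicted a strong increase of $T_C$ [6]. With this method Chakraborty, Wenk, R. Bouzerar and G. Bouzerar [7] found that nanospheres make $M(T)$ linear or concave, and the distribution of the local magnetizations bimodal. From samples of up to $28^3$ sites they also concluded that $M$ is not self-averaging.

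However, the functional form of the tail and its fate in an infinite sample were left open. Tails caused by rare regions are known from the optimal fluctuation arguments of Ioffe and Larkin for superconductors [8] and of Vojta for magnets with planar defects [9]. We adopt their picture of weakly coupled ordered droplets, but those arguments are heuristic. Recent rigorous work establishes low-temperature order in diluted XY models [10] and in the clean quantum Heisenberg ferromagnet [11], and does not address this regime.

Our aim is to derive the magnetization curve of the clustered system, with the exact constants in its tail and in its Curie temperature. The main results are Eqs. (9)–(13). We then settle the question of self-averaging, Eq. (18), and discuss the local magnetizations.

We take a simple cubic lattice of spacing $a$, divided into cubic cells of side $b\ge2r_0$, with $b/a$ an integer. Independently, with probability $0<p<1$, each cell contains a nanosphere of radius $r_0$ at its center. Let $\rho(\mathbf r)=x_{in}$ inside the nanospheres and $\rho(\mathbf r)=x_{out}$ elsewhere, with $x_{in}>x_{out}>0$. Given the spheres, each site is independently occupied by an impurity with probability $\rho(\mathbf r_i)$. The mean concentration is $x$. The impurities carry classical unit spins, with

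$$H=-\sum_{i<j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j-h\sum_iS_i^z,\qquad J_{ij}=J_0e^{-r_{ij}/\lambda},\quad J_{ii}=0. \tag{1}$$

We set $k_B=\lambda=1$ and $J_0=1/n$, where $n=8\pi(\lambda/a)^3$. Then $J_{ij}=a^3K(\mathbf r_i-\mathbf r_j)$, and $K(\mathbf r)=e^{-r}/8\pi$ has unit integral. Unless stated otherwise $h=0$. The symmetry is broken by placing a spin frozen along $+z$ on every site outside a finite sample $\Lambda$. We write $m_i=\langle S_i^z\rangle$, and denote by $c,C$ positive constants independent of $n$.

In the classical limit the SC-LRPA equations [5,7] read

$$m_i=\mathcal L(1/\Phi_i),\qquad \Phi_i=T(\mathcal H^{-1})_{ii},\qquad \mathcal H_{ij}=\delta_{ij}\Big(h+\sum_lJ_{il}m_l\Big)-m_iJ_{ij}, \tag{2}$$

with $\mathcal L(y)=\coth y-1/y$. As in the familiar analogy between spin waves and resistors [12], the matrix $\mathcal H_{ij}m_j$ is the Laplacian of a network with conductances $c_{ij}=J_{ij}m_im_j$. Hence $\Phi_i=Tm_i/\Gamma_i$, where

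$$\Gamma_i(m)=\min_{f_i=1,\ f=0\text{ outside }\Lambda}\Big[\sum_{k<l}J_{kl}m_km_l(f_k-f_l)^2+h\sum_km_kf_k^2\Big] \tag{3}$$

is the conductance from $i$ to ground. Equation (2) becomes

$$T\,g(m_i)\,m_i^2=\Gamma_i(m),\qquad g(m)=\mathcal L^{-1}(m)/m. \tag{4}$$

Since $\mathcal L$ is strictly concave on $[0,\infty)$, $g$ increases strictly from $3$ to $\infty$.

Equation (4) has exactly one positive solution. To see this, call $u$ a subsolution if $0\le u_i<1$ and $Tg(u_i)u_i^2\le\Gamma_i(u)$ in $\Lambda$. Because $\Gamma_i$ increases with every $m_k$, iterating Eq. (4) from $m\equiv1$ gives a decreasing sequence that stays above every subsolution. One subsolution is $u_i=\mathcal L(h_i/T)>0$, where $h_i$ is $h$ plus the field of the frozen spins. The limit $m$ is therefore a positive solution.

If $m'$ is another one, let $r=\max_i m_i/m_i'\ge1$. Then $\Gamma_i(m)\le r^2\Gamma_i(m')$. At the maximizing site this gives $g(m_i)\le g(m_i')$, so $r=1$.

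The solution for a larger sample, a smaller field or a higher temperature is a subsolution of the original problem. Thus $m_i^\Lambda$ decreases to a limit $m_i$ as $\Lambda$ grows. Its disorder average per impurity defines $M(T)$.

Two upper bounds follow from Eq. (3). Taking $f$ to be the indicator of site $i$ gives

$$m_i\le\mathcal L\Big(T^{-1}\sum_jJ_{ij}m_j\Big). \tag{5}$$

Taking the indicator of a finite set $B$, and $i$ the site of $B$ with the largest magnetization, gives

$$\max_{i\in B}m_i\le\frac1{3T}\sum_{k\in B,\ j\notin B}J_{kj}m_j. \tag{6}$$

Equation (6) also holds for the exact Heisenberg model. We use the following correlation inequalities for three-component unit spins with nonnegative couplings and nonnegative fields along $z$ [13]. Every monomial in the spin components has a nonnegative average, and

$$\langle S_i^zS_j^z\rangle\ge m_im_j,\qquad \langle S_i^xS_k^xS_j^z\rangle\le\langle S_i^xS_k^x\rangle m_j .$$

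The first displayed inequality shows that the exact $m_i^\Lambda$ increases with the fields and decreases with $\Lambda$. The second shows that $\langle S_i^xS_k^x\rangle$ is at most its value without any fields, hence at most $1/3$. Rotating the spins of $B\ni i$ about the $y$ axis yields the Ward identity [14]

$$Tm_i=\sum_{k\in B,\ j\notin B}J_{kj}\big\langle S_i^x(S_k^xS_j^z-S_k^zS_j^x)\big\rangle ,$$

and Eq. (6) follows.

We now consider large $n$, that is $a\to0$ at fixed $b,r_0,p,x_{in},x_{out}$. Let $\bar\rho$ be the periodic density with a sphere in every cell. The operator $\mathcal K=\sqrt{\bar\rho}\,K\sqrt{\bar\rho}$, where $K$ acts by convolution, has a positive periodic eigenfunction $\chi$ with eigenvalue $E_1$. We normalize the cell average of $\chi^2$ to one. Then

$$\langle\chi f,(E_1-\mathcal K)\chi f\rangle=\tfrac12\iint K(\mathbf r-\mathbf r')\,(\sqrt{\bar\rho}\chi)(\mathbf r)\,(\sqrt{\bar\rho}\chi)(\mathbf r')\,|f(\mathbf r)-f(\mathbf r')|^2 .$$

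The weights are bounded above and below. By the min-max principle, the Bloch bands of $E_1-\mathcal K$ are comparable to those of $1-K$, whose symbol is $1-(1+k^2)^{-2}$. The top of the spectrum of $\mathcal K$ is therefore a simple, nondegenerate maximum at $k=0$. By cubic symmetry the top band is

$$E_1\,[1-Dk^2+o(k^2)],\qquad D>0. \tag{7}$$

We define $T_1=E_1/3$, and let $w(\mathbf r)$ be the largest solution of the random Weiss equation

$$w=\mathcal L\big(T^{-1}K(\rho w)\big). \tag{8}$$

Our first result is that, at every temperature, the mean of $|m_i-w(\mathbf r_i)|$ tends to zero as $n\to\infty$. In particular,

$$M(T)\to M_W(T)=[\rho w]/x,\qquad M_W(T)>0\iff T<T_1, \tag{9}$$

where the brackets average over the disorder and over a cell. To describe the tail, put

$$t=1-\frac T{T_1},\qquad \gamma=\frac{4\pi^4D^{3/2}}{3b^3}\ln\frac1p,\qquad t_n=\Big(\frac{\gamma}{3\ln\ln n}\Big)^{2/3}. \tag{10}$$

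Our second result is that for every $\epsilon>0$ there are $t_0>0$ and $n_0$ such that, for $n\ge n_0$,

$$e^{-(1+\epsilon)\gamma t^{-3/2}}\le M\le e^{-(1-\epsilon)\gamma t^{-3/2}}\qquad\text{if }(1+\epsilon)t_n\le t\le t_0, \tag{11}$$

$$M=0\qquad\text{if }t\le(1-\epsilon)t_n. \tag{12}$$

Consequently

$$T_C=T_1\Big[1-(1+o(1))\Big(\frac{\gamma}{3\ln\ln n}\Big)^{2/3}\Big]. \tag{13}$$

The thermodynamic limit is taken first throughout. Equation (12) and the upper bound in Eq. (11) hold for the exact Heisenberg model as well.

Let us first compare with the homogeneous case, $x_{in}=x_{out}=x$, to which the proof of Eq. (9) also applies. There $M_W$ is the Langevin curve, which vanishes as a square root at $T=x/3$. With nanospheres, the trial function $\sqrt{\bar\rho}$ and the positivity of the symbol of $K$ give $E_1\ge[\bar\rho]>x$. The order thus extends to a higher temperature. By Eq. (11), $M_W$ vanishes there faster than any power of $t$, so the dome is replaced by a concave tail however small $p$ is.

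To derive these results we need to pass from sums to integrals. All large cubes below are unions of cells, with their sides rounded accordingly. Divide the cells into subcubes of side about $\sqrt a$. Call a cube $Q$ regular if, in each subcube, $a^3$ times the number of impurities equals $\int\rho$ within a relative error $a^{1/4}$. The mean number has relative error $O(\sqrt a)$. By Hoeffding's inequality, $Q$ is therefore irregular with probability at most $C|Q|a^{-3/2}e^{-c/a}$.

On a regular cube, $a^3\sum_jF(\mathbf r_j)=(1+O(a^{1/4}))\int_Q\rho F$ whenever $\ln F$ has Lipschitz constant at most 2. Let $E(Q)$ be the top eigenvalue of $\sqrt\rho K\sqrt\rho$ on $Q$, and $E_a(Q)$ that of the matrix $J_{ij}$ on the impurities of $Q$. Replacing $K$ by a constant on each pair of subcubes reduces both problems to finite positive matrices. Comparing their entries gives

$$E_a(Q)=(1+O(a^{1/4}))\,E(Q). \tag{14}$$

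Next we must show that locally ordered blocks are not disordered by long spin waves. This rests on a geometric fact.

*Let the vertices of a box $W\subset\mathbb Z^3$ be independently bad with probability $\eta$. There is a set $\mathcal G$, consisting of the exterior of $W$ and of good vertices, such that each of its vertices has resistance at most $C$ to the exterior through unit nearest-neighbor resistors in $\mathcal G$. The probability that a given vertex is not in $\mathcal G$ tends to zero with $\eta$, uniformly in $W$.*

To prove it, view the vertices as unit cubes and first remove the bad ones. Suppose that some connected remaining set $S\subset W$ has fewer than a quarter of its outer boundary faces adjacent, on the outside, to remaining cubes. Remove $S$ with everything it encloses, call those faces new, and repeat. Let $\mathcal G$ be what finally remains. An outer boundary has at least $6|S|^{2/3}$ faces. Summing over components, every $S\subset\mathcal G\cap W$ thus has at least $|S|^{2/3}$ edges to $\mathcal G\setminus S$.

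Consider all the new faces together with all the faces of bad cubes. A step that creates $k$ new faces buries more than $3k$ existing ones between two removed cubes. These faces lie on one connected surface, and no face is buried twice. In a connected component of $j$ faces, at least $2j/3$ therefore belong to bad cubes, and these cubes number at least $j/9$. Every removed cube is enclosed by such a component. The probability of removal is thus at most $\sum_{j\ge6}C^j\eta^{j/9}$.

The resistance bound follows by a standard argument [15]. Inject a unit current at a vertex and order the potentials as $U_1\ge U_2\ge\dots$, with $U=0$ outside $W$. At least $k^{2/3}$ edges carry this current out of the first $k$ vertices, and half of them carry at most $2k^{-2/3}$. Hence $U_k-U_{k+\lceil k^{2/3}/12\rceil}\le2k^{-2/3}$. After $j$ iterations $k\ge cj^3$, so $U_1\le C\sum_j j^{-2}$, as claimed.

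We transfer this fact to the impurities. Tile space with blocks of side $\ell$, independently good with probability $1-\eta$. Suppose that each good block $Q$ is regular and carries numbers $u_0\le u_i<1$ such that, for some $0<\delta\le1$ and a sufficiently large constant $C$,

$$\sum_{j\in Q}J_{ij}u_j\ge(1+\delta)\,T\mathcal L^{-1}(u_i),\qquad \delta^2u_0^2\,e^{-3\ell}(\ell/a)^3\ge C. \tag{15}$$

*Then, with a probability that tends to one as $\eta\to0$, a given block is good and has $m_i\ge u_i$ throughout.*

Indeed, take a box of blocks as the sample and set $u=0$ off $\mathcal G$. Let $\nu=(\ell/a)^3$, $c_{ij}=J_{ij}u_iu_j$ and $c_i=\sum_{j\in Q}c_{ij}\le J_0\nu$. Within a block of $\mathcal G$, or between adjacent ones, $c_{ij}\ge c_0=J_0u_0^2e^{-3\ell}$. We send a unit current from $i$ to ground in three stages.

1. Send the fraction $c_{ij}/c_i$ to each $j\in Q$. This dissipates $1/c_i$.
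2. Let each $j$ spread its share evenly over $Q$. No share exceeds $J_0/c_i$, so this dissipates at most $CJ_0/(c_i\nu c_0)$.
3. Follow the unit current in $\mathcal G$, spread evenly over all bonds between adjacent blocks. This dissipates at most $C/(\nu^2c_0)\le CJ_0/(c_i\nu c_0)$.

Thomson's principle and the triangle inequality give

$$c_i/\Gamma_i(u)\le\big(1+C\sqrt{J_0/\nu c_0}\big)^2\le1+\delta .$$

By Eq. (15), $u$ is then a subsolution. The probability estimate is uniform in the sample, so it passes to the decreasing limit $m_i$.

We can now prove Eq. (9). Iterate Eq. (5) $k$ times, starting from $m\le1$. As $n\to\infty$ the resulting bound converges in probability, by regularity, to the $k$th iterate of Eq. (8). These iterates decrease to $w$, which gives the upper bound. Moreover $w\le\bar w$, the largest solution for the density $\bar\rho$. Integrating the equation for $\bar w$ against $\sqrt{\bar\rho}\chi$ over a cell gives $\int\sqrt{\bar\rho}\,\chi\,\bar w\,(Tg(\bar w)-E_1)=0$. Hence $w=0$ for $T\ge T_1$.

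For $T<T'<T_1$, let $w^Q$ be the largest solution of Eq. (8) at $T'$, with the integral restricted to $Q$. It is positive when $E(Q)>3T'$, because a small multiple of the positive eigenfunction of $K\rho$ on $Q$ is then a subsolution. Arbitrarily large regions filled with spheres occur, so $E(Q)\uparrow E_1$ almost surely. As $Q\uparrow\mathbb R^3$ and $T'\downarrow T$, $w^Q$ therefore increases to a positive stationary solution $w_-\le w$. The symmetry of $K$ gives

$$[\rho\, w\,w_-\,(g(w)-g(w_-))]=0,$$

so $w_-=w$.

Choose first $T'$ close to $T$, then $\ell$ large, then $u_0$ small, and finally $n$ large. Call a block good if it is regular and $\min w^Q\ge u_0$. Then $\eta$ is as small as we wish. Since $\ln w^Q$ has Lipschitz constant at most 1, $u_i=w^Q(\mathbf r_i)$ satisfies Eq. (15). This gives the matching lower bound and proves Eq. (9).

The exact model has the same limit curve if a field is removed after $n\to\infty$, by the Lebowitz–Penrose argument [16]. Cutting the bonds between blocks changes the free energy per site by $O(1/\ell)$. In one block, Laplace's method gives the minimum of the Weiss functional. For $h>0$ the minimizer points along $z$, and by the ratio argument used for Eq. (4) it is the unique positive solution $w^Q$ in the field $h$. Letting $\ell\to\infty$ as above yields $\int_0^hM\,dh'\to\int_0^hM_W\,dh'$. By monotonicity in $h$, all limit points of $M(T,h)$ lie between $M_W(T)$ and $M_W(T,2h)$, and these bounds merge as $h\downarrow0$.

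We now turn to the tail, which is governed by the probability of a droplet that orders close to $T_1$. For a cube $Q$ of side between $s^{-1}$ and $s^{-5}$, we claim that

$$\ln P\big(E(Q)\ge(1-s)E_1\big)=-(\gamma+o(1))\,s^{-3/2},\qquad s\to0. \tag{16}$$

This is a Lifshitz estimate, and we adapt the Faber–Krahn method known for random Schrödinger operators [17]. Let $v_s=\frac{4\pi}3(\pi^2D/s)^{3/2}$, so that $\gamma s^{-3/2}=(v_s/b^3)\ln(1/p)$.

For the lower bound, fill every cell meeting a ball of radius $R=(1+\delta)\pi\sqrt{D/s}$. This has probability $p^{(1+O(\delta))v_s/b^3}$. Let $F$ be a fixed smooth, compactly supported approximation to the Dirichlet ground state of the unit ball, dilated by $R$. Write the periodic part of the top Bloch function as $\chi+i\mathbf k\cdot\boldsymbol\chi_1+O(k^2)$. The function $\chi F+\boldsymbol\chi_1\cdot\nabla F$ is supported in the ball. It differs from the top-band wave packet with envelope $F$ by $O(R^{-2})$ in relative norm. By Eq. (7), its Rayleigh quotient exceeds $(1-s)E_1$ for small $s$.

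For the upper bound, let $v$ be a normalized eigenfunction on $Q$ with eigenvalue at least $(1-s)E_1$. Put $\xi=\sqrt{\rho/\bar\rho}\,v$, extended by zero. Count all cells outside $Q$ as empty, and let $V$ be the union of the missing spheres. Since $\langle\xi,\mathcal K\xi\rangle\ge(1-s)E_1$ and $1-\|\xi\|^2=(1-x_{out}/x_{in})\int_Vv^2$, we have

$$1-s\le\|\xi\|^2\le1,\qquad \int_V\xi^2\le Cs,\qquad \langle\xi,(E_1-\mathcal K)\xi\rangle\le sE_1 .$$

Project $\xi$ on the top-band states with $k\le s^{1/3}$. The remainder has squared norm $O(s^{1/3})$. Replacing the periodic parts of these states by $\chi$, we obtain $\xi=\chi F+o(1)$ in $L^2$, with

$$\|F\|=1+o(1),\qquad D\|\nabla F\|^2\le(1+o(1))s,\qquad \int_V|F|^2=o(1).$$

Tile space with cubes of side $s^{-1/4}$. Call a cube full if fewer than a fraction $\delta$ of its cells are empty, and let $\Omega$ be the union of the full cubes. On any other cube, Poincaré's inequality gives

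$$\int|F|^2\le C_\delta\Big(\int_V|F|^2+s^{-1/2}\int|\nabla F|^2\Big).$$

Summing, $\int_{\Omega^c}|F|^2\le\sigma^2$ with a nonrandom $\sigma=o(1)$.

If $|\Omega|\le v_s$, the function $(|F|-\sqrt{\sigma/v_s})_+$ has norm $1-o(1)$ and is nonzero on a volume at most $|\Omega|+\sigma v_s$. The Faber–Krahn inequality states that $\|\nabla f\|^2\ge\pi^2(4\pi/3A)^{2/3}\|f\|^2$ for $f$ supported on a volume $A$. It forces $|\Omega|\ge(1-o(1))v_s$.

There are only $\exp O(s^{-3/4}\ln s^{-1})$ ways to choose cubes meeting $Q$ with total volume $(1-\delta)v_s$. By the binomial tail bound, they are all full with probability at most $p^{(1-\delta')v_s/b^3}$, where $\delta'\to0$ with $\delta$. This proves Eq. (16).

The lower bound in Eq. (11) follows. Let $t$ be small, with $(1-3\epsilon)t\ge t_n$, and choose

$$s=(1-\epsilon)t,\qquad \ell^3=\exp\big(\gamma[(1-2\epsilon)t]^{-3/2}\big).$$

Then $\ell=o(\ln n)$. Call a block good if it is regular and $E(Q)\ge(1-s)E_1$. A block contains about $(\ell s)^3$ independent cubes of side $1/s$, so by Eq. (16) it is good with probability close to one.

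Let $\phi$ be the positive eigenfunction of $K\rho$ on a good block, with maximum 1. Like $\ln K$, $\ln\phi$ has Lipschitz constant at most 1, so $\phi\ge e^{-2\ell}$. Put $u_i=\frac12\sqrt{\epsilon t}\,\phi(\mathbf r_i)$. Since $g(u)\le3(1+u^2)$ for small $u$,

$$\frac{\sum_{j\in Q}J_{ij}u_j}{T\mathcal L^{-1}(u_i)}\ge\frac{(1-s)(1-O(a^{1/4}))}{(1-t)(1+\epsilon t/4)}\ge1+\frac{\epsilon t}2 .$$

The second condition in Eq. (15) holds because $e^{-7\ell}=n^{-o(1)}$. The impurities within unit distance of the maximum of $\phi$ then give $M\ge c\sqrt{\epsilon t}\,\ell^{-3}$. This is the required bound, after redefining $\epsilon$.

For the upper bounds we use only Eq. (6) and $0\le m_i\le1$, so the argument covers the exact model too. Call an impurity $y$ a $\mu$-peak if $m_y>0$ and $m_z\le m_ye^{\mu r_{yz}}$ for all $z$. If $m_i>0$, a maximizer $y$ of $m_ze^{-\mu r_{iz}}$ is a $\mu$-peak by the triangle inequality, and

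$$m_i\le m_y\,e^{-\mu r_{iy}}. \tag{17}$$

Let $t\ge t_n/2$ be small, and now put $s=(1+\epsilon)t$. Call a cell active if the cube $Q$ of side $t^{-3}$ centered on it is irregular or has $E(Q)\ge(1-s)E_1$. By Eq. (16), this has probability $q\le\exp[-(\gamma-o(1))s^{-3/2}]$.

With $\mu_0=t^3$, every $\mu_0$-peak $y$ lies in an active cell. Indeed, iterating Eq. (6) for single sites $N=\lceil t^{-2}\rceil$ times gives

$$1\le(3T)^{-N}\sum_z(J^N)_{yz}\,e^{\mu_0r_{yz}} .$$

Since $\sum_jJ_{ij}e^{r_{ij}/2}\le C$, the paths leaving $Q$ contribute at most $C^Ne^{-ct^{-3}}$. If the cell is inactive, Eq. (14) gives $E_a(Q)/3T\le1-\epsilon t/2$. A row of $J$ has Euclidean norm $O(a^{3/2})$, and $Q$ has $t^{-9}a^{-3}$ sites. By the Cauchy–Schwarz inequality, the paths inside $Q$ then contribute at most $Ct^{-9/2}(1-\epsilon t/2)^{N-1}$. Both contributions vanish as $t\to0$, which is a contradiction.

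By Eq. (17), $m_i\le e^{-1/t^2}$ unless an active cell lies within distance $t^{-5}$. Thus $M\le Ct^{-15}q+e^{-1/t^2}$, which completes the proof of Eq. (11).

It remains to show that sufficiently sparse droplets cannot order one another. We use a multiscale induction of the kind familiar from localization theory [18]. Take $t=(1-2\epsilon)t_n$. This suffices, because Eq. (6) at a higher temperature implies Eq. (6) at this one. Then $q\le(\ln n)^{-3-4\epsilon}$. Define

$$\mu_k=10^{-k}\mu_0,\qquad R_k=100^k\,t^{-4}\ln n .$$

A $\mu_{k+1}$-peak $y$ is also a $\mu_k$-peak. We claim that a second $\mu_k$-peak lies at a distance between $R_k$ and $3R_k$ from it.

Suppose not, and let $B$ be the ball of radius $2R_k$ around $y$. For $r_{yj}=2R_k+d$ with $d>0$, every $\mu_k$-peak $z$ has $r_{jz}\ge R_k-d$. Combining Eq. (17) for $j$ with $m_z\le m_ye^{\mu_{k+1}(r_{yj}+r_{jz})}$ gives

$$m_j\le m_y\exp(-0.7\mu_kR_k+\mu_kd).$$

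Since $d\le r_{ij}$ for every $i\in B$, Eq. (6) yields $1\le CnR_k^3\,n^{-0.7\times10^k/t}$. For large $n$ this is false for every $k\ge0$, which proves the claim.

At level $k$, tile space with cubes of side $R_k/10$. Mark a level-0 cube if it meets an active cell. Mark a level-$(k+1)$ cube if two marked level-$k$ cubes, at least $R_k/2$ apart, lie within distance $3R_k$ of it. By induction, a level-$k$ cube containing a $\mu_k$-peak is marked, and its marking depends only on the disorder within distance $R_k/10$. The two cubes in the definition are therefore independent, and the marking probabilities obey

$$q_{k+1}\le Cq_k^2,\qquad q_0\le CR_0^3\,q\le Ct^{-12}(\ln n)^{-4\epsilon}.$$

For large $n$ it follows that $q_k\to0$. With probability at least $1-Cq_k$, no $\mu_k$-peak lies within $R_k$ of a given impurity, and then $m_i\le e^{-\mu_kR_k}$. Letting $k\to\infty$ gives $m_i=0$ almost surely. This proves Eq. (12), and with it Eq. (13).

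We next examine the finite-size behavior. Here $n$ is arbitrary, and the impurities may follow any ensemble that is stationary and ergodic under the translations of a cubic sublattice. This includes non-overlapping spheres deposited at random positions, with the radii, concentrations and ranges of Ref. [7]. For growing cubic samples containing $N_{imp}$ impurities, in both the SC-LRPA and the exact model,

$$\frac1{N_{imp}}\sum_{i\in\Lambda}\big|m_i^\Lambda-m_i\big|\to0\qquad\text{almost surely.} \tag{18}$$

To prove this, let $m_i^{(\ell)}$ be computed in the cube of side $\ell$ centered at $i$. Outside a boundary layer of width $\ell$, monotonicity gives $m_i\le m_i^\Lambda\le m_i^{(\ell)}$. By the ergodic theorem, the upper limit of the left side of Eq. (18) is at most the mean of $m_i^{(\ell)}-m_i$. This mean vanishes as $\ell\to\infty$.

Applying the ergodic theorem to continuous functions of $m_i$, we conclude that the sample magnetization and the whole distribution of the local magnetizations have nonrandom limits at every temperature. For the exact model this agrees with the classical self-averaging of the free energy [19].

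In Ref. [7] the temperature is measured in units of $T^*$, at which the sample magnetization equals $0.001$. This does not alter the conclusion. By Eq. (4), $M$ is strictly decreasing wherever it is positive. Provided $M$ exceeds $0.001$ somewhere, $T^*$ therefore converges to a nonrandom value. By monotonicity in $T$, the reduced curve then converges at every continuity point of $M$.

Nor do periodic boundaries alter it. On a torus Eq. (2) diverges at $h=0$ because of the Goldstone mode, so we use the standard definition, with $h\downarrow0$ after the thermodynamic limit. We do not analyze prescriptions that discard this mode by hand. For $h>0$ we have $\mathcal L(h/T)\le m_i\le\mathcal L((h+\sum_jJ_{ij})/T)$. The random walk expansion of $1/\Gamma_i$ then converges geometrically, so local limits of solutions are solutions. The ratio argument, applied along a maximizing sequence, shows that this infinite-volume solution is unique. By compactness of the set of impurity configurations, the influence of distant boundaries thus vanishes uniformly. Finally, with frozen boundaries the limits $\Lambda\uparrow$ and $h\downarrow0$ are both infima and commute. Periodic samples therefore give the same $M(T)$.

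The fluctuations reported in Ref. [7] are thus not a property of the spontaneous magnetization in the thermodynamic limit. The largest sample in that analysis contains only about 33 nanospheres.

Lastly, we discuss the distribution of the local magnetizations. For large $n$ it tends to the distribution of $w$ weighted by $\rho/x$. Now let $r_0/\lambda\to\infty$ at fixed $b/r_0$ and $T$. Far from the sphere surfaces, $w$ lies between $w^Q$ for a large cube of constant density and a high iterate of Eq. (8). Both approach $w_0(\rho)$, the largest root of $w_0=\mathcal L(\rho w_0/T)$. If $P_N$ is the fraction of the impurities inside the spheres, the distribution tends to

$$P_N\,\delta\big(m-w_0(x_{in})\big)+(1-P_N)\,\delta\big(m-w_0(x_{out})\big). \tag{19}$$

It is bimodal for all $0<T<x_{in}/3$, in line with the bimodality observed in Ref. [7].

In conclusion, we have obtained the SC-LRPA magnetization curve of an infinite diluted system with nanospheres at large coordination. Its concave tail is an essential singularity with an exactly determined coefficient, and $T_C$ approaches the end of this tail only as $(\ln\ln n)^{-2/3}$. These laws are asymptotic and concern spheres placed on a superlattice, so they are not quantitative predictions for $\lambda\sim a$. Self-averaging, on the other hand, holds for all ranges and all ergodic ensembles. For the exact Heisenberg model we have proved self-averaging, the upper bounds on the tail and on $T_C$, and the limit curve when the field is removed last. The matching zero-field lower bounds are proved here only within the SC-LRPA.

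---

[1] K. Sato *et al.*, Rev. Mod. Phys. **82**, 1633 (2010).

[2] M. Jamet *et al.*, Nat. Mater. **5**, 653 (2006); N. Jedrecy, H. J. von Bardeleben, and D. Demaille, Phys. Rev. B **80**, 205204 (2009).

[3] H. Ohno *et al.*, Phys. Rev. Lett. **68**, 2664 (1992); Y. D. Park *et al.*, Science **295**, 651 (2002).

[4] A. Kaminski and S. Das Sarma, Phys. Rev. Lett. **88**, 247202 (2002); M. Berciu and R. N. Bhatt, Phys. Rev. Lett. **87**, 107203 (2001).

[5] G. Bouzerar, T. Ziman, and J. Kudrnovský, Europhys. Lett. **69**, 812 (2005).

[6] A. Chakraborty, R. Bouzerar, S. Kettemann, and G. Bouzerar, arXiv:1111.4355.

[7] A. Chakraborty, P. Wenk, R. Bouzerar, and G. Bouzerar, arXiv:1209.2927.

[8] L. B. Ioffe and A. I. Larkin, Sov. Phys. JETP **54**, 378 (1981).

[9] T. Vojta, J. Phys. A **36**, 10921 (2003).

[10] P. Dario and C. Garban, *Phase transitions for the XY model in non-uniformly elliptic and Poisson-Voronoi environments*, arXiv:2311.16546.

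[11] OpenAI, *Spontaneous magnetization in the quantum Heisenberg ferromagnet*, preprint (2026), github.com/openai/math.

[12] S. Kirkpatrick, Rev. Mod. Phys. **45**, 574 (1973).

[13] H. Kunz, C.-E. Pfister, and P. A. Vuillermot, J. Phys. A **9**, 1673 (1976); F. Dunlop, Commun. Math. Phys. **49**, 247 (1976).

[14] M. Aizenman and B. Simon, Commun. Math. Phys. **77**, 137 (1980).

[15] C. Thomassen, Ann. Probab. **20**, 1592 (1992); I. Benjamini and G. Kozma, Combinatorica **25**, 645 (2005).

[16] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

[17] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28**, 525 (1975); A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media* (Springer, 1998).

[18] H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).

[19] R. B. Griffiths and J. L. Lebowitz, J. Math. Phys. **9**, 1284 (1968).
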